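\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{A short proof of Bukh's bound on equiangular lines\\ and related spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
Bukh proved that a set of unit vectors in $\R^d$ with pairwise inner products in
$[-1,-\beta]\cup\{\alpha\}$ has at most $c_\beta d$ elements. We give a short proof, based on one
application of the Cauchy--Schwarz inequality and an induction on the clique number.

The proof uses neither Ramsey's theorem nor orthogonal projections, and it gives
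$c_\beta=2(6/\beta^2)^{1/\beta}$ for all $\alpha$ and $d$.
\end{abstract}

\section{Introduction}
\paragraph{Background}
For a set $L$ of real numbers, an \emph{$L$-spherical code} is a set of unit vectors in which the
inner product of any two distinct members lies in $L$ \cite{dgs}. We write $N_L(d)$ for the largest
size of such a code in $\R^d$. The classical example is $L=\{-\alpha,\alpha\}$, where the vectors
span \emph{equiangular lines} \cite{lemmens_seidel}. If $\alpha$ may shrink with $d$, there can be
$\Theta(d^2)$ such lines, as de Caen \cite{decaen} showed. Bukh \cite{bukh} discovered that for a fixed
angle the growth is only linear, and that it remains so when $-\alpha$ is replaced by a whole interval
$[-1,-\beta]$.

\paragraph{Previously known proofs}
Bukh starts from the graph formed by the pairs with inner product at most $-\beta$. Ramsey's theorem
supplies a large independent set. He inverts its Gram matrix, solves an optimization problem to see
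how other vertices can attach to it, and iterates to build a clique that is too large. The resulting
constant is $2^{O(1/\beta^2)}$.

Keevash and Sudakov \cite{keevash_sudakov} extended the theorem to $k$ values of $\alpha$, with the
bound $O_{\beta,k}(d^k)$. The case $k=1$ of their argument is the simplest earlier proof that we know.
A Ramsey-type lemma gives a large independent set that has no edges to a constant proportion of the
code. That part of the code is projected away from the span of the independent set, and the new inner
products are computed by the Gram--Schmidt process. A second projection then bounds the degrees, and a
greedy choice finishes the proof. Along these lines Balla, Dr\"axler, Keevash and Sudakov \cite{bdks}
obtained the much sharper estimate $2(1+\alpha/\beta)d+o(d)$ for fixed $\alpha,\beta>0$. Lepsveridze,
Saatashvili and Zhao \cite{lsz} determined when this type of estimate is tight.

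More is known about equiangular lines. Jiang, Tidor, Yao, Zhang and Zhao \cite{jtyzz_lines} found the
asymptotics for every fixed angle, and Glazyrin and Yu \cite{glazyrin_yu} and Balla \cite{balla}
proved linear bounds without Ramsey's theorem. The latter two arguments rely on the inner product
taking just two values.

\paragraph{New proof}
We prove Bukh's theorem in full, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $0<\beta\leq 1$, let $\alpha$ be any real number, and let $L=[-1,-\beta]\cup\{\alpha\}$. Then
$N_L(d)\leq c_\beta d$ for all $d\geq 1$, where $c_\beta=2(6/\beta^2)^{1/\beta}$.
\end{theorem}

The proof shows that every finite $L$-spherical code, whatever its dimension, is a union of at most
$(6/\beta^2)^{1/\beta}$ codes in which all inner products equal $\alpha$. With an unspecified constant
depending on $\alpha,\beta\in(0,1)$, this also follows from the structure theorem of \cite{lsz}. Our
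contribution is the short route to it.

The ingredients have the following sources. The graph and Lemma~\ref{lem:basic} are standard, and appear
in \cite{bukh}. Lemma~\ref{lem:star} is a variant of the fact that the non-neighbors of a large
independent set induce a graph of bounded degree. That fact is proved by projection in
\cite{keevash_sudakov,bdks}, and by a test vector, which is our method too, in
\cite[Lemma~5.3(a)]{jtyzz_lines} and \cite[Lemma~3.2(b1)]{jtyzz_two}. We read it in the opposite
direction, as saying that a large star dominates almost the whole graph. In this form it needs no
independent set, and so there is nothing for Ramsey's theorem to find. Covering a graph by a few
neighborhoods and inducting on the clique number is a familiar way to bound the chromatic number; see
Wagon \cite{wagon} and Gy\'arf\'as \cite{gyarfas}, and see Scott, Seymour and Spirkl \cite{sss} for
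graphs with an excluded star forest.

Section~\ref{sec:proof} contains the proof, which relies on none of the cited results.
Section~\ref{sec:open} raises two questions.

\section{Proof of Theorem~\protect\ref{thm:main}}\label{sec:proof}
\paragraph{Proof sketch}
Join two points of the code if their inner product is at most $-\beta$. Cliques in this graph have
bounded size and independent sets have at most $d+1$ points, so it is enough to bound the chromatic
number. If all degrees are small, we color greedily. If some degree is large, then a bounded number of
neighborhoods cover all but a bounded number of vertices. A neighborhood has smaller clique number
than the whole graph, so induction applies.

\paragraph{Proof details}
Let $P\subset\R^d$ be an $L$-spherical code. A bound on all finite subsets of $P$ is a bound on $P$, so
we may take $P$ to be finite. Let $G$ be the graph on $P$ in which $u$ and $v$ are adjacent when
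$\langle u,v\rangle\leq-\beta$. Distinct non-adjacent vertices then have inner product $\alpha$. Put
\[
  t=\lfloor 2/\beta^2\rfloor+1,\qquad\text{so that}\qquad 2/\beta^2<t\leq 3/\beta^2.
\]
For $S\subset P$ let $\sigma(S)$ be the sum of the vectors in $S$. If $\abs{S}=m$ and the inner products
of distinct members of $S$ are at most $\gamma$, then expanding the square gives
\begin{equation}\label{eq:sum}
  \norm{\sigma(S)}^2\leq m+m(m-1)\gamma.
\end{equation}

\begin{lemma}\label{lem:basic}
Cliques of $G$ have at most $1/\beta+1$ vertices, and independent sets of $G$ have at most $d+1$
vertices.
\end{lemma}
\begin{proof}
For a clique of size $m\geq 1$, inequality \eqref{eq:sum} with $\gamma=-\beta$ gives $(m-1)\beta\leq 1$.
An independent set of size $m\geq 2$ has Gram matrix $(1-\alpha)I+\alpha J$, where $J$ is the all-ones
matrix, and $\alpha\neq 1$ because the vectors are distinct. The rank of this matrix is at least $m-1$
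and at most~$d$.
\end{proof}

The next lemma contains all the remaining geometry.

\begin{lemma}\label{lem:star}
Let $X$ be a set of $t$ neighbors of a vertex $v$. Then fewer than $t$ vertices of $G$ have no neighbor
in $X\cup\{v\}$.
\end{lemma}
\begin{proof}
Suppose that $Y$ is a set of $t$ such vertices. Every vertex of $X\cup\{v\}$ has a neighbor in
$X\cup\{v\}$, so $Y$ is disjoint from this set. Hence all inner products between $Y$ and $X\cup\{v\}$
equal $\alpha$.

If $\alpha\geq 0$, let $w=\sigma(Y)-\sigma(X)$. By \eqref{eq:sum} with $\gamma=\alpha$,
\[
  \norm{w}^2\leq 2\bigl(t+t(t-1)\alpha\bigr)-2t^2\alpha\leq 2t,
  \qquad\text{while}\qquad
  \langle v,w\rangle\geq t\alpha+t\beta\geq t\beta.
\]
If $\alpha<0$, the same two bounds hold for $w=-\sigma(X)$, by \eqref{eq:sum} with $\gamma=0$. As $v$ is
a unit vector, the Cauchy--Schwarz inequality gives $t^2\beta^2\leq 2t$, which contradicts
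$t>2/\beta^2$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $G$ has clique number $k\geq 2$, then $P$ is a union of at most $2t$ sets, each inducing a graph of
clique number less than $k$.
\end{lemma}
\begin{proof}
If every degree is less than $t$, greedy coloring splits $P$ into at most $t$ independent sets.
Otherwise, choose a vertex $v$ and a set $X$ of $t$ of its neighbors. By Lemma~\ref{lem:star}, $P$ is
covered by the $t+1$ neighborhoods of the vertices of $X\cup\{v\}$ and at most $t-1$ singletons. A
clique among the neighbors of a vertex $u$ can be extended by $u$, so it has fewer than $k$ vertices.
\end{proof}

Theorem~\ref{thm:main} now follows. Subsets of $P$ are again $L$-spherical codes, so
Lemma~\ref{lem:cover} can be applied in turn to each of the sets it produces, until all of them are
independent. By Lemma~\ref{lem:basic} this takes at most $1/\beta$ rounds. Thus $P$ is a union of at
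most $(2t)^{1/\beta}$ independent sets, each of size at most $d+1$, and
\[
  \abs{P}\leq (2t)^{1/\beta}(d+1)\leq 2(6/\beta^2)^{1/\beta}\,d.\tag*{$\square$}
\]

\section{Open problems}\label{sec:open}
\begin{itemize}
\item The constant in Theorem~\ref{thm:main} is superexponential in $1/\beta$. De Caen's
$\Theta(d^2)$ lines have $\alpha=\Theta(d^{-1/2})$, so a constant valid in all dimensions cannot be
$o(1/\beta^2)$. For equiangular lines this is the right order \cite{glazyrin_yu}, but we do not know the
answer for general codes.

\begin{question}
Does Theorem~\ref{thm:main} hold with $c_\beta$ polynomial in $1/\beta$?
\end{question}

\item The chromatic number of $G$ need not be bounded when two values of $\alpha$ are allowed. The
vectors $v_{ij}=(e_i-e_j)/\sqrt2$ with $1\leq i<j\leq d$ form a $\{-\tfrac12,0,\tfrac12\}$-spherical
code. For $\beta=\tfrac12$ its graph is the well-known shift graph, whose edges are the pairs
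$v_{ij}v_{jl}$. In a proper coloring, let $C_i$ be the set of colors of the vectors $v_{ij}$ with
$j>i$. For $i<j$ the color of $v_{ij}$ lies in $C_i\setminus C_j$. So the $d$ sets $C_i$ are distinct,
and at least $\log_2 d$ colors are used.

This graph does have an independent set containing at least a quarter of its vertices: take the
$v_{ij}$ with $i\in A$ and $j\notin A$, for a suitable $A$ chosen at random. That leaves room for the
following extension.

\begin{question}
Does every $[-1,-\beta]\cup\{\alpha_1,\dotsc,\alpha_k\}$-spherical code $P$ contain an
$\{\alpha_1,\dotsc,\alpha_k\}$-spherical code of size at least $\abs{P}/c_{\beta,k}$?
\end{question}

A positive answer would give
$N_{[-1,-\beta]\cup\{\alpha_1,\dotsc,\alpha_k\}}(d)\leq c_{\beta,k}N_{\{\alpha_1,\dotsc,\alpha_k\}}(d)$.
Bukh \cite{bukh} suggested this inequality, with a constant independent of $k$.
\end{itemize}

\end{document}
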